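# Motivic Quot zeta functions of singular curves: quotients of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Jiang showed that the motivic series of finite-length quotients of a torsion-free module over a reduced curve singularity is rational. For powers of the dualizing module, they showed that its point count obeys a reflection principle. We remove the finite-length hypothesis from both theorems. For any coherent sheaf on a generically reduced projective curve, the series of quotients, or flags of quotients, of arbitrary prescribed ranks is rational, with a denominator that depends only on the ranks. This property characterizes generically reduced curves. On reduced curves we also prove a motivic reflection principle for quotients of every rank. Both results hold in the Grothendieck ring of varieties without localization.

## 1. Introduction

Fix an algebraically closed field $k$ of any characteristic, and write $\mathbb L=[\mathbb A^1]\in K_0(\mathrm{Var}_k)$. A **curve** is a projective $k$-scheme $X$ whose irreducible components $X_1,\dots,X_b$ all have dimension one. The **rank vector** of a coherent sheaf on $X$ lists the lengths of its stalks at the $b$ generic points.

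Let $E$ be a coherent sheaf of rank vector $\mathbf d$. Let $\mathrm{Quot}_{\mathbf r,n}(E)$ parametrize subsheaves $F\subseteq E$ of rank vector $\mathbf r$ with $\chi(F)=-n$. We study the **Quot zeta function**
$$Z_{E,\mathbf r}(t):=\sum_{n\in\mathbb Z}[\mathrm{Quot}_{\mathbf r,n}(E)]\,t^n .$$
More generally, given $\mathbf d=\mathbf r_0\ge\mathbf r_1\ge\dots\ge\mathbf r_l$, let $\mathrm{Quot}_{\mathbf r_\bullet,\mathbf n}(E)$ parametrize flags $E=F_0\supseteq F_1\supseteq\dots\supseteq F_l$ in which $F_i$ has rank vector $\mathbf r_i$ and $\chi(F_i)=-n_i$. The **flag Quot zeta function** is
$$Z_{E,\mathbf r_\bullet}(\mathbf t):=\sum_{\mathbf n\in\mathbb Z^l}[\mathrm{Quot}_{\mathbf r_\bullet,\mathbf n}(E)]\,t_1^{n_1}\cdots t_l^{n_l}.$$
These are Laurent series, because $n_i\ge -h^0(E)$.

When $\mathbf r=\mathbf d$, the quotients have finite length, and $Z_{E,\mathbf d}$ is the series of Huang and Jiang [HJ1] up to a monomial. Earlier work falls into three cases.

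| $X$ | Quotients | Results |
|---|---|---|
| smooth | finite length | product formula [Bi, BFP] |
| smooth | positive rank | complete flags [Ka, §4]; projective bundles [Mar]; split bundles with unobstructed moduli [Ch, MR] |
| reduced, singular | finite length | rationality [BRV, HJ1]; reflection for point counts [Yu, HJ1], and motivically for Gorenstein curves in rank one [GS]; flags on the cusp [HJ2] |

Our subject is the remaining case: quotients of positive rank on singular curves. This problem is not local. A subsheaf determines a point of a Grassmannian over the function field. Its saturation at a singular point depends on the jets of that point along all branches, so the series does not split into local factors.

### 1.1. Statements of results

Put $(x;\mathbb L)_n=\prod_{i=0}^{n-1}(1-\mathbb L^ix)$. For $1\le\alpha\le r_{i,a}$, let $t_{a,i,\alpha}$ be the product of the $t_j$ with $j\ge i$ and $r_{j,a}\ge\alpha$. Define
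$$D(\mathbf t):=\prod_{a=1}^b\prod_{i=1}^l\prod_{\alpha=1}^{r_{i,a}}\bigl(1-\mathbb L^{r_{i,a}-\alpha}t_{a,i,\alpha}\bigr)\bigl(1-\mathbb L^{r_{i-1,a}-\alpha+1}t_{a,i,\alpha}\bigr).\tag{1.1}$$
The **normalized** zeta function is $N_{E,\mathbf r_\bullet}:=D\cdot Z_{E,\mathbf r_\bullet}$.

**Theorem 1.1** ($\subseteq$ Theorem 5.2)**.** *Let $X$ be a generically reduced curve and $E$ any coherent sheaf on $X$. For all ranks $\mathbf r_\bullet$, the series $N_{E,\mathbf r_\bullet}(\mathbf t)$ is a Laurent polynomial over $K_0(\mathrm{Var}_k)$. In particular,*
$$\prod_{a=1}^b(t;\mathbb L)_{r_a}\,(\mathbb L^{d_a-r_a+1}t;\mathbb L)_{r_a}\cdot Z_{E,\mathbf r}(t)\in K_0(\mathrm{Var}_k)[t^{\pm1}].$$

No factor of $D$ can be omitted. For trivial bundles on a disjoint union of projective lines, the formula of [Ch, MR] shows that $N$ is a monomial times the class of a product of flag varieties. The hypothesis on $X$ is also optimal.

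**Theorem 1.2.** *If a curve $X$ is not generically reduced, then it carries a coherent sheaf with an irrational flag Quot zeta function, where $l=4$. The series remains irrational after taking virtual Poincaré polynomials.*

Thus all flag Quot zeta functions on a curve are rational if and only if the curve is generically reduced.

Next, let $\omega$ be the dualizing sheaf. Put $|\mathbf r|=\sum_a r_a$ and $\mathbf r\cdot\deg V=\sum_ar_a\deg(V|_{X_a})$.

**Theorem 1.3** ($\subseteq$ Theorem 6.1)**.** *Let $X$ be a reduced curve, $V$ a vector bundle of rank $d$, and $\mathbf r\in\{0,\dots,d\}^b$. Let $\nu_n$ and $\nu'_n$ be the coefficients of $t^{|\mathbf r|+n}$ in $N_{V\otimes\omega,\mathbf r}$ and $N_{V^\vee\otimes\omega,\mathbf r}$. Then*
$$\nu_n=\mathbb L^{dn+\mathbf r\cdot\deg V}\,\nu'_{-n}\quad\text{in }K_0(\mathrm{Var}_k)\tag{1.2}$$
*whenever the exponent is nonnegative. Consequently, as rational functions over $K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$,*
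$$Z_{V\otimes\omega,\mathbf r}(t)=\mathbb L^{\mathbf r\cdot\deg V}\,Z_{V^\vee\otimes\omega,\mathbf r}(\mathbb L^{-d}t^{-1}).\tag{1.3}$$

On a Gorenstein curve, every vector bundle has the form $V\otimes\omega$. For integral curves, the numerator has the shape familiar from the Weil conjectures.

**Corollary 1.4.** *Let $X$ be integral of arithmetic genus $g$, and let $0\le r\le d$. Then*
$$t^{(g-1)r}Z_{\omega^{\oplus d},r}(t)=\frac{c_0+c_1t+\dots+c_{2gr}t^{2gr}}{(t;\mathbb L)_r\,(\mathbb L^{d-r+1}t;\mathbb L)_r},$$
*with $c_0=[\mathrm{Gr}(r,d)]$ and $c_{gr+n}=\mathbb L^{dn}c_{gr-n}$ for $0\le n\le gr$.*

### 1.2. Relation to other works

The closest results are [HJ1, Theorems 1.2 and 1.5], which concern the case $\mathbf r=\mathbf d$. Remark 6.2 explains the passage to germs. The proofs there compare lattices over a singularity with lattices over its normalization, and use local harmonic analysis. Our proofs of Theorems 1.1 and 1.3 are global and never pass to the normalization.

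The series $Z_{E,\mathbf r}$ is an analogue of Koecher's zeta function of sublattices of non-maximal rank [Ko]. In that theory, the degenerate terms of the Poisson formula are removed by a choice of test function, following Selberg and Maass [Ma]. We borrow this idea in its two-place form: one imposes a support condition on a function at one place, and on its Fourier transform at another (compare [BK]). Motivic Poisson summation is due to Hrushovski and Kazhdan [HK], and we use the formalism of [CL]. The proof of Theorem 1.2 is a non-archimedean version of Estermann's argument for Euler products [Es].

Theorem 1.2 uses flags, and it leaves the following open.

**Question 1.5.** Is the one-step series $Z_{E,\mathbf r}(t)$ rational for every $\mathbf r\ne\mathbf d$ when $X$ is a non-reduced plane curve?

### 1.3. Outline of methods and plan of the paper

Section 2 shows how to divide by unipotent automorphism groups without inverting $\mathbb L$. In Section 3, we realize multiplication by $D$ as a weight placed at two smooth points of each component, and write this weight as an exponential sum. In Section 4, we integrate first over the embeddings of a fixed abstract sheaf into $E$. Only certain *stationary* objects survive. They form a bounded family, which gives rationality (Section 5). They are also preserved by Serre duality, which gives the reflection principle (Section 6). Section 7 treats non-reduced curves.

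## Notation and terminology

A variety is a scheme of finite type over a field. We regard a constructible set as the disjoint union of its strata. A **piecewise morphism** is a morphism on each stratum of a finite stratification. The letters $k',K,K'$ denote field extensions of $k$. We write $F_{\mathrm{tor}}$ for the largest finite-length subsheaf of $F$.

## 2. Motivic functions and unipotent groups

In this section, we recall motivic exponential sums and prove two lemmas on unipotent groups.

### 2.1. Motivic functions

For a variety $S$, the ring $K_0(\mathrm{ExpVar}_S)$ is generated by classes $[Y,f]$, where $Y$ is an $S$-variety and $f:Y\to\mathbb A^1$. The relations are cut-and-paste and $[Y\times\mathbb A^1,\mathrm{pr}_2]=0$. Multiplication takes fiber products and adds the functions.

We call its elements **motivic functions** on $S$. We write $\mathbf e(f)=[S,f]$, and $\int_S$ for pushforward to the ground field. We use three facts from [CL, §1.1].

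1. The map $K_0(\mathrm{Var}_S)\to K_0(\mathrm{ExpVar}_S)$ is injective. A retraction is $[Y,f]\mapsto[f^{-1}(0)]-[f^{-1}(1)]$.
2. A motivic function is determined by its values in $K_0(\mathrm{ExpVar}_{\kappa(s)})$ at all scheme points $s\in S$.
3. If $f$ is a nonconstant affine function on an affine space $A$, then $\int_A\mathbf e(f)=0$.

By the second fact, integrals may be computed fiber by fiber along piecewise morphisms. In particular, a piecewise morphism that is bijective on $K$-points for every $K$ preserves integrals.

### 2.2. Slices and gerbes

A nilpotent algebra will mean a finite-dimensional associative algebra $\mathfrak n$ with $\mathfrak n^i=0$ for large $i$.

**Lemma 2.1.** *Let $W,W'$ be finite-dimensional $K$-vector spaces and $\mathfrak n\subseteq\mathrm{End}(W)$ a nilpotent algebra. Let $A\subseteq\mathrm{Hom}(W,W')$ be a nonempty affine subspace, stable under $1+\mathfrak n$, all of whose field-valued points are injective. Then there is a constructible set $S\subseteq A$ with $[S]=\mathbb L^{\dim A-\dim\mathfrak n}$ such that, for every $K'/K$, the set $S(K')$ meets each $(1+\mathfrak n_{K'})$-orbit in $A(K')$ exactly once.*

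*Proof.* Choose a basis $v_1,\dots,v_m$ of $W$ in which $\mathfrak n$ is strictly upper triangular. Put
$$\mathfrak n_i=\{u\in\mathfrak n:uv_1=\dots=uv_{i-1}=0\},\qquad C_i=\mathfrak n_iv_i\subseteq\langle v_1,\dots,v_{i-1}\rangle .$$
Then $\sum_i\dim C_i=\dim\mathfrak n$. Fix a basis of $W'$. Each subspace $C\subseteq W'$ has a complement $C^c$ spanned by the non-pivot basis vectors of its echelon form. Define
$$S=\{\phi\in A:\phi(v_i)\in\phi(C_i)^c\text{ for all }i\}.$$

Acting by $1+\mathfrak n_i$ fixes $\phi(v_1),\dots,\phi(v_{i-1})$ and changes $\phi(v_i)$ by an arbitrary element of $\phi(C_i)$. Doing this for $i=1,\dots,m$ in turn moves any $\phi$ into $S$.

Suppose that $\phi$ and $\phi(1+u)$ both lie in $S$ with $u\ne0$, and let $i$ be minimal with $uv_i\neq0$. The two maps agree on $C_i$, so $\phi(uv_i)\in\phi(C_i)\cap\phi(C_i)^c=0$. This contradicts injectivity.

Finally, let $A_i$ be the image of $A$ under restriction to $\langle v_1,\dots,v_i\rangle$, and let $S_i\subseteq A_i$ be defined by the first $i$ conditions. The fiber of $A_i\to A_{i-1}$ over $\phi$ is an affine subspace of $W'$ stable under translation by $\phi(C_i)$. Hence every fiber of $S_i\to S_{i-1}$ is an affine space of dimension $\dim A_i-\dim A_{i-1}-\dim C_i$. Multiplying over $i$ gives $[S]$. ∎

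**Lemma 2.2.** *Let $\mathcal M$ be an algebraic stack of finite type over a field, with affine diagonal. Suppose that the automorphism group scheme of each field-valued point $x$ is $1+\mathfrak n_x$, where $\mathfrak n_x$ is a nilpotent algebra compatible with isomorphisms and field extensions. Then there are a variety $B$ and piecewise morphisms $B\to\mathcal M\to B$ that induce inverse bijections between $B(K)$ and $\mathcal M(K)/{\cong}$ for every $K$.*

*Proof.* By Noetherian induction, it suffices to treat some nonempty open substack of $\mathcal M_{\mathrm{red}}$. A reduced stack with quasi-compact inertia has a dense open substack that is a gerbe [St, Tag 06RC]. After shrinking, we may therefore assume that $\mathcal M$ is a gerbe over an integral affine variety $B$.

The normal subgroups $1+\mathfrak n_x^i$ filter $1+\mathfrak n_x$ with vector group quotients, so its torsors over a field are trivial. Thus two objects of $\mathcal M(K)$ with the same image in $B(K)$ are isomorphic. It remains to find an object over the function field $K$ of $B$. It will spread out to a section after we shrink $B$.

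The gerbe is smooth over $B$, so it has an object $x$ over a finite Galois extension $K'/K$, with group $\Gamma$. Since $x$ is isomorphic to its conjugates, its semilinear automorphisms form an extension of $\Gamma$ by $1+\mathfrak n_x$. The group $\Gamma$ acts semilinearly on each $K'$-vector space $\mathfrak n_x^i/\mathfrak n_x^{i+1}$, so $H^2(\Gamma,\mathfrak n_x^i/\mathfrak n_x^{i+1})=0$. By induction on $i$, the extension splits. A splitting descends $x$ to $K$. ∎

## 3. Weights at two smooth points

In this section, we give a geometric meaning to the normalized zeta function. In Sections 3–6, $X$ is generically reduced.

### 3.1. The setup

Choose distinct points $p_a,q_a\in X_a(k)$ at which $X$ is smooth. Put $P=\sum_a p_a$ and $Q=\sum_a q_a$. Choose also a finite closed subscheme $\Sigma\subseteq X$ disjoint from $P\cup Q$.

A coherent sheaf $E$ on $X_K$ is **admissible** if it is locally free near $P\cup Q$ and $E_{\mathrm{tor}}\to E|_\Sigma$ is injective. By the Artin–Rees lemma, any given sheaf on $X$ is admissible for suitable choices. Admissibility passes to subsheaves and to field extensions.

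For a subsheaf $F\subseteq E$ and $x\in P\cup Q$, let $c_x$ be the dimension of the kernel of $F|_x\to E|_x$. If the rank vectors of $F$ and $E$ are $\mathbf r$ and $\mathbf d$, define the **weight**
$$w(F,E):=\prod_{a=1}^b(1;\mathbb L)_{c_{p_a}}\,(\mathbb L^{d_a-r_a+1};\mathbb L)_{c_{q_a}}.$$
Note that $(1;\mathbb L)_c$ is $1$ for $c=0$ and vanishes otherwise.

### 3.2. Local factors

Let $\mathcal O$ be the local ring of $X_K$ at a point of $P\cup Q$, with uniformizer $z$. For free $\mathcal O$-modules $L\subseteq M$, put $c(L,M)=\dim\ker(L/zL\to M/zM)$.

**Lemma 3.1.** *Let $M_0\supseteq\dots\supseteq M_l$ be direct summands of a free $\mathcal O$-module $M_0$, of ranks $r_0,\dots,r_l$. Let $Y_{\mathbf m}$ be the variety of flags $M_0=L_0\supseteq\dots\supseteq L_l$ with $L_i\subseteq M_i$ of colength $m_i$. Then, for indeterminates $y_i$,*
$$\sum_{\mathbf m}\mathbf t^{\mathbf m}\int_{Y_{\mathbf m}}\prod_{i=1}^l(y_i;\mathbb L)_{c(L_i,L_{i-1})}=\prod_{i=1}^l\prod_{\alpha=1}^{r_i}\frac{1-y_i\mathbb L^{r_i-\alpha}t_{i,\alpha}}{1-\mathbb L^{r_i-\alpha}t_{i,\alpha}},$$
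*where $t_{i,\alpha}$ is the product of the $t_j$ with $j\ge i$ and $r_j\ge\alpha$.*

*Proof.* First let $M$ be free of rank $r$, with a complete flag of summands $M^{(1)}\subset\dots\subset M^{(r)}$. For $L\subseteq M$ of finite colength, define $e=e(L,M)\in\mathbb N^r$ by
$$e_1+\dots+e_\alpha=\dim M^{(\alpha)}/(L\cap M^{(\alpha)}).$$
By the Hermite normal form, the $L$ with given $e$ form an affine space of dimension $\sum_\alpha(r-\alpha)e_\alpha$. If $L\supseteq zM$, then $e$ is the indicator vector of a set $I$. Such $L$ form a Schubert cell of dimension $\sum_{\alpha\in I}(r-\alpha)-\binom{|I|}2$.

The $q$-binomial theorem reads
$$(y;\mathbb L)_c=\sum_s(-y)^s\,\mathbb L^{\binom s2}\,[\mathrm{Gr}(s,c)].$$
For $c=c(L,M)$, this Grassmannian parametrizes the modules $L^+$ with $zL^+\subseteq L\subseteq L^+\subseteq M$ and $\dim L^+/L=s$. Moreover, $e(L,M)=e(L,L^+)+e(L^+,M)$ for the induced flag on $L^+$. Summing over $L$ with $L^+$ fixed, and then over $L^+$, gives
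$$\int_{L\subseteq M}(y;\mathbb L)_{c(L,M)}\,\mathbf x^{e(L,M)}=\prod_{\alpha=1}^r\frac{1-y\mathbb L^{r-\alpha}x_\alpha}{1-\mathbb L^{r-\alpha}x_\alpha}.\tag{3.1}$$

Now refine $M_\bullet$ to a complete flag. Each $L_i$ is an arbitrary finite-colength submodule of $L_{i-1}\cap M_i$. The latter is a summand of $L_{i-1}$, so $c(L_i,L_{i-1})=c(L_i,L_{i-1}\cap M_i)$. With $e^{(i)}=e(L_i,L_{i-1}\cap M_i)$, we have
$$m_j=\sum_{i\le j}\sum_{\alpha\le r_j}e^{(i)}_\alpha .$$
Apply (3.1) with $x_\alpha=t_{i,\alpha}$ for $i=l,\dots,1$. ∎

**Proposition 3.2.** *For every admissible $E$,*
$$N_{E,\mathbf r_\bullet}(\mathbf t)=\sum_{\mathbf n}\mathbf t^{\mathbf n}\int_{\mathrm{Quot}_{\mathbf r_\bullet,\mathbf n}(E)}\prod_{i=1}^lw(F_i,F_{i-1}).$$

*Proof.* Let $\overline F_i$ be the largest subsheaf of $E$ that agrees with $F_i$ away from $P\cup Q$. The map $F_\bullet\mapsto\overline F_\bullet$ is a piecewise morphism, because its graph is constructible and projects bijectively to the source on field-valued points. Each fiber is a product, over the points of $P\cup Q$, of the spaces in Lemma 3.1.

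Hence the weighted series and $Z_{E,\mathbf r_\bullet}$ are both obtained from the series of the flags $\overline F_\bullet$ by multiplying by factors from that lemma. For $Z_{E,\mathbf r_\bullet}$ we take all $y_i=0$. For the weighted series we take $y_i=1$ at $p_a$ and $y_i=\mathbb L^{r_{i-1,a}-r_{i,a}+1}$ at $q_a$. The ratio of the two products is (1.1). ∎

### 3.3. The weight as an exponential sum

A **$d$-marking** of an $r$-dimensional vector space $W$ is a chain $0=W_0\subseteq\dots\subseteq W_d=W$, together with a vector $v_j$ spanning $W_j/W_{j-1}$ for each $j$. We allow $W_j=W_{j-1}$. We identify the marking with the affine space
$$\Xi=\{\xi\in W^d:\xi_j\in v_j+W_{j-1}\text{ for all }j\}.$$
These affine spaces partition the set of $d$-tuples that span $W$. Put $\ell(\Xi):=\dim\Xi-\binom r2$, which is nonnegative.

For $\phi=(\phi_1,\dots,\phi_d):W\to K^d$, put $\langle\phi,\xi\rangle=\sum_j\phi_j(\xi_j)$. We say that $\phi$ is **constant on** $\Xi$ if this pairing is constant for $\xi\in\Xi$. Equivalently, $\phi_j|_{W_{j-1}}=0$ for all $j$. In that case we write $\langle\phi,\Xi\rangle$ for the value.

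**Lemma 3.3.** *Let $r\le d+1$ and $c=\dim\ker\phi$. Integrating over the $d$-markings on which $\phi$ is constant, we have*
$$\int_\Xi\mathbb L^{\ell(\Xi)}\,\mathbf e(\langle\phi,\Xi\rangle)=(-1)^r(\mathbb L^{d-r+1};\mathbb L)_c .$$

*Proof.* Both sides are $1$ if $r=0$, and both vanish if $r=d+1$. For $1\le r\le d$ we use induction on $d$. Put $y=\mathbb L^{d-r}$, $U=\ker(\phi_2,\dots,\phi_d)$ and $c'=\dim U$. Constancy forces $v_1\in U$.

If $v_1=0$, the remaining data form a $(d-1)$-marking of $W$ with the same $\ell$. If $v_1\ne0$, they form a $(d-1)$-marking of $W/Kv_1$, and $\ell$ drops by $d-r$. So $(-1)^r$ times the integral equals
$$(y;\mathbb L)_{c'}-y\,(\mathbb Ly;\mathbb L)_{c'-1}\int_{U\setminus0}\mathbf e(\phi_1),$$
where the second term is absent if $c'=0$. If $\phi_1|_U\ne0$, then $c'=c+1$ and the last integral is $-1$. Otherwise $c'=c$ and it is $\mathbb L^c-1$. In both cases the expression equals $(\mathbb Ly;\mathbb L)_c$. ∎

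## 4. Marked sheaves

In this section, we prove the integral formula behind both main theorems. Fix an admissible sheaf $E$ over a field $k'$, of rank vector $\mathbf d$. Fix also $\mathbf r\le\mathbf d$, an integer $n$, and bases of the fibers of $E$ at $P\cup Q$. A map $\phi:F\to E$ then has a value $\phi_x\in(F|_x^\vee)^{d_a}$ at $x=p_a,q_a$. We collect these values into $\phi_P$ and $\phi_Q$.

**Definition 4.1.** A **marked sheaf** over an extension $K$ of $k'$ is a tuple $\mathcal F=(F,\tau,\Xi_P,\Xi_Q)$ of the following data.

- $F$ is a coherent sheaf on $X_K$, locally free near $P\cup Q$, with rank vector $\mathbf r$ and $\chi(F)=-n$.
- $\tau:F\to E|_\Sigma$ is a map that is injective on $F_{\mathrm{tor}}$.
- $\Xi_P=\prod_a\Xi_{p_a}$, where $\Xi_{p_a}$ is a $d_a$-marking of $F|_{p_a}^\vee$.
- $\Xi_Q=\prod_a\Xi_{q_a}$, where $\Xi_{q_a}$ is a $d_a$-marking of $F|_{q_a}$.

We extend $\ell$ and $\langle\ ,\ \rangle$ to these products by summing over the points. To $\mathcal F$ we attach the possibly empty affine space
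$$A(\mathcal F)=\{\phi\in\mathrm{Hom}(F,E):\ \phi\text{ induces }\tau,\ \ \phi_P\in\Xi_P,\ \ \phi_Q\text{ is constant on }\Xi_Q\},$$
with the affine function $f(\phi)=\langle\phi_Q,\Xi_Q\rangle$.

Every $\phi\in A(\mathcal F)$ is injective. Indeed, it is injective on the fibers at $P$, which meets every component. So its kernel lies in $F_{\mathrm{tor}}$, where $\tau$ is injective.

Let $\mathfrak n(\mathcal F)$ be the algebra of those $u\in\mathrm{End}(F)$ such that $\tau u=0$ and, for each marking, $u$ (or its transpose, at $P$) maps every $W_j$ into $W_{j-1}$. Each such $u$ is nilpotent. Indeed, the Fitting summand on which $u$ is invertible vanishes at $P$, so it lies in $F_{\mathrm{tor}}$. It is also killed by $\tau$, so it is zero. Hence $\mathfrak n(\mathcal F)$ is a nilpotent algebra, and the automorphism group scheme of $\mathcal F$ is $1+\mathfrak n(\mathcal F)$.

We call $\mathcal F$ **stationary** if $A(\mathcal F)$ is nonempty and $f$ is constant on it. We then write $f(\mathcal F)$ for this constant, and put
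$$\mu(\mathcal F)=\ell(\Xi_Q)+\dim A(\mathcal F)-\dim\mathfrak n(\mathcal F).$$
This integer is nonnegative, since $1+\mathfrak n(\mathcal F)$ acts freely on $A(\mathcal F)$.

An **invariant** $\Phi$ assigns an element $\Phi(F)\in K_0(\mathrm{Var}_K)$ to each isomorphism class of admissible sheaves of rank vector $\mathbf r$ over each $K$. We require it to commute with field extensions and to define a motivic function on the base of every flat family.

**Proposition 4.2.** *There is a variety $B=B_{\mathbf r,n}(E)$ carrying a family of stationary marked sheaves, with the following properties.*

(a) *For every $K$, the set $B(K)$ represents each isomorphism class of stationary marked sheaves exactly once. Any family of them over a variety is classified by a piecewise morphism to $B$.*

(b) *For every invariant $\Phi$,*
$$\int_{\mathrm{Quot}_{\mathbf r,n}(E)}w(F,E)\,\Phi(F)=(-1)^{|\mathbf r|}\int_B\mathbb L^{\mu(\mathcal F)}\,\mathbf e(f(\mathcal F))\,\Phi(F).$$

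*Proof.* Let $Y$ be the variety of triples $(F\subseteq E,\Xi_P,\Xi_Q)$ for which the inclusion $\phi$ satisfies $\phi_P\in\Xi_P$ and $\phi_Q$ is constant on $\Xi_Q$. Given $F$, a marking $\Xi_P$ exists exactly when all $c_{p_a}$ vanish, and it is then unique. By Lemma 3.3, the left side of (b) equals
$$(-1)^{|\mathbf r|}\int_Y\mathbb L^{\ell(\Xi_Q)}\,\mathbf e(f(\phi))\,\Phi(F).\tag{4.1}$$

The stack of coherent sheaves on $X$ is algebraic and locally of finite type [LMB, Théorème 4.6.2.1], with affine diagonal. Maps $\tau$ and markings are parametrized by separated schemes of finite type over its open substack of sheaves locally free near $P\cup Q$. So the tuples of Definition 4.1, with no injectivity condition on $\tau$, form a stack with the same properties.

The variety $Y$ maps to this stack. Its image is constructible by Chevalley's theorem, and consists of the marked sheaves with $A(\mathcal F)\ne\emptyset$. Apply Lemma 2.2 to the strata of the image. We obtain a variety $B^+$ that classifies these marked sheaves, and a piecewise morphism $Y\to B^+$.

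After stratifying $B^+$, the spaces $\mathrm{Hom}(F,E)$ and $\mathrm{End}(F)$ form vector bundles compatible with base change, and the linear systems defining $A$ and $\mathfrak n$ have constant rank. Therefore the stationary locus $B\subseteq B^+$ is constructible, $\mu$ is piecewise constant on it, and $f$ is piecewise regular. This proves (a).

Let $\mathcal F$ be a point of $B^+$ and $Y_{\mathcal F}$ its fiber. The functions $\ell(\Xi_Q)$ and $\Phi$ are constant on this fiber. Taking images defines a morphism $A(\mathcal F)\to Y_{\mathcal F}$. Over every field, it identifies the points of $Y_{\mathcal F}$ with the $(1+\mathfrak n(\mathcal F))$-orbits in $A(\mathcal F)$. Lemma 2.1 applies with $W=H^0(F(mQ))$ and $W'=H^0(E(mQ))$ for large $m$, since $Q$ is ample. If $\mathcal F$ is stationary, we get
$$\int_{Y_{\mathcal F}}\mathbf e(f)=\mathbb L^{\dim A(\mathcal F)-\dim\mathfrak n(\mathcal F)}\,\mathbf e(f(\mathcal F)).$$

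If $\mathcal F$ is not stationary, apply Lemma 2.1 to the level sets of $f$, which are invariant affine hyperplanes. Every fiber of $f:Y_{\mathcal F}\to\mathbb A^1$, including the generic one, has class $\mathbb L^{\dim A(\mathcal F)-1-\dim\mathfrak n(\mathcal F)}$. Hence $\int_{Y_{\mathcal F}}\mathbf e(f)=0$. Substituting in (4.1) proves (b). ∎

## 5. Rationality

In this section, we show that stationary marked sheaves cannot be very negative, and deduce Theorem 1.1.

The dualizing sheaf satisfies $\mathrm{Hom}(F,\omega)=H^1(F)^\vee$ for every coherent $F$ [Ha, III.7.5]. In particular, $\omega_{\mathrm{tor}}=0$. It is invertible near $Q$ and commutes with field extensions. Let $\mathcal I$ be the ideal sheaf of $\Sigma\cup P$. By Serre vanishing for $\mathcal Hom(\omega,\mathcal I)$, we can fix an integer $m_0$ and a map $\iota:\omega\to\mathcal I(m_0Q)$ that is an isomorphism near $Q$.

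**Lemma 5.1.** *If $E$ is admissible and $H^1(E((m-1)Q))=0$, then $B_{\mathbf r,n}(E)$ is empty for $n>(m+m_0)|\mathbf r|$.*

*Proof.* Let $\mathcal F$ be a marked sheaf with $A(\mathcal F)\ne\emptyset$. Since $\chi(F((m+m_0)Q))<0$, duality gives a nonzero map $F\to\omega(-(m+m_0)Q)$. As $\omega_{\mathrm{tor}}=0$, this map is nonzero at the generic point of some $X_a$. Compose it with $\iota$, and let $j\ge0$ be the order of vanishing at $q_a$. We obtain a map
$$\lambda:F\to\mathcal I(-G),\qquad G=mQ+jq_a,$$
which is nonzero on the fiber at $q_a$. After trivializing $\mathcal O(G)$ there, its value is a nonzero functional $\lambda_a$ on $F|_{q_a}$. In the marking $\Xi_{q_a}$, let $i$ be minimal with $\lambda_a|_{W_i}\ne0$.

The hypothesis implies $H^1(E(G-Q))=0$. So there is a section $s\in H^0(E(G))$ that equals the $i$-th basis vector at $q_a$ and vanishes at the other points of $Q$. Put $\theta=s\lambda:F\to E$.

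The image of $\theta$ lies in $\mathcal IE$, so $\theta$ vanishes on $\Sigma\cup P$. The only nonzero entry of $\theta_Q$ is $\lambda_a$, in position $i$ at $q_a$. Hence $\theta_Q$ is constant on $\Xi_Q$, with value $\lambda_a(v_i)\ne0$. Translation by $\theta$ therefore preserves $A(\mathcal F)$ and changes $f$. So $\mathcal F$ is not stationary. ∎

**Theorem 5.2.** *Let $\mathcal E$ be a flat family of admissible sheaves of rank vector $\mathbf d$ over a $k$-variety $S$. For every $\mathbf r_\bullet$, there is a finite subset of $\mathbb Z^l$ that contains the support of $N_{\mathcal E_s,\mathbf r_\bullet}$ for all points $s\in S$.*

*Proof.* We use induction on $l$, with $N=1$ for $l=0$. For $E=\mathcal E_s$, Proposition 3.2 gives
$$N_{E,\mathbf r_\bullet}(\mathbf t)=\sum_nt_1^n\int_{\mathrm{Quot}_{\mathbf r_1,n}(E)}w(F,E)\,N_{F,(\mathbf r_2,\dots,\mathbf r_l)}(t_2,\dots,t_l).\tag{5.1}$$
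Each coefficient of $N_{F,(\mathbf r_2,\dots,\mathbf r_l)}$ is an invariant of $F$, because relative flag Quot schemes exist.

By Serre vanishing, a single $m$ satisfies the hypothesis of Lemma 5.1 for all $s$. By Proposition 4.2(b), the $n$-th term of (5.1) vanishes for $n>(m+m_0)|\mathbf r_1|$. It also vanishes for $n<-\max_sh^0(\mathcal E_s)$.

For each of the finitely many remaining $n$, the universal subsheaf over the relative Quot scheme of $\mathcal E$ is a flat family of admissible sheaves over a $k$-variety. The induction hypothesis for these families bounds the exponents of $t_2,\dots,t_l$. ∎

Theorem 1.1 is the case $S=\operatorname{Spec}k$.

## 6. Duality and reflection principle

In this section, $X$ is reduced and $\Sigma=\emptyset$, so admissible means torsion-free. The functor $F^D=\mathcal Hom(F,\omega)$ is an involution on torsion-free sheaves. It preserves rank vectors and satisfies $\chi(F^D)=-\chi(F)$. Since $\mathcal Ext^1(F,\omega)=0$, it preserves flat families and commutes with base change [AK, Theorem 1.10].

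### 6.1. The restricted reflection principle

We prove a refinement that is a motivic counterpart of [HJ1, Theorem 7.8].

A **local condition** is a locally constructible subset $\mathcal C$ of the stack of torsion-free sheaves, membership in which is unaffected by modifying a sheaf at finitely many smooth points. For example, one may prescribe the number of generators at each singular point. Put $\mathcal C^D=\{F:F^D\in\mathcal C\}$. Let $Z^{\mathcal C}_{E,\mathbf r}$ count the subsheaves that lie in $\mathcal C$, and put $N^{\mathcal C}_{E,\mathbf r}=D\cdot Z^{\mathcal C}_{E,\mathbf r}$.

**Theorem 6.1.** *Let $V$ be a vector bundle of rank $d$, and put $E=V\otimes\omega$ and $E'=V^\vee\otimes\omega$. For any local condition $\mathcal C$, the series $N^{\mathcal C}_{E,\mathbf r}$ and $N^{\mathcal C^D}_{E',\mathbf r}$ are Laurent polynomials. Their coefficients $\nu_n,\nu_n'$ of $t^{|\mathbf r|+n}$ satisfy (1.2) whenever $dn+\mathbf r\cdot\deg V\ge0$.*

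*Proof.* The indicator $1_{\mathcal C}$ is constant on the fibers of the map $F\mapsto\overline F$. So Proposition 3.2 holds with $1_{\mathcal C}$ inserted, and Proposition 4.2 gives
$$\nu_n=(-1)^{|\mathbf r|}\int_{B}\mathbb L^{\mu}\,\mathbf e(f)\,1_{\mathcal C},\qquad
\nu'_{-n}=(-1)^{|\mathbf r|}\int_{B'}\mathbb L^{\mu'}\,\mathbf e(f')\,1_{\mathcal C^D}.\tag{6.1}$$
Here $B=B_{\mathbf r,|\mathbf r|+n}(E)$. The variety $B'=B_{\mathbf r,|\mathbf r|-n}(E')$ is formed *with the roles of $P$ and $Q$ exchanged*. Polynomiality follows from Lemma 5.1. We now match the two integrals.

*Step 1: dual marked sheaves.* Put $F'=F^D(-P-Q)$. If $\chi(F)=-|\mathbf r|-n$, then $\chi(F')=-|\mathbf r|+n$. Moreover, $F\in\mathcal C$ if and only if $F'\in\mathcal C^D$.

Trivialize the fibers of $\omega$ and $\mathcal O(P+Q)$ at each $x\in P\cup Q$. This gives $F'|_x=F|_x^\vee$ and $E'|_x=E|_x^\vee$, and we give $E'|_x$ the dual basis. Keeping the same markings turns a marked sheaf $\mathcal F$ for $(E,P,Q)$ into a marked sheaf $\mathcal F'$ for $(E',Q,P)$. This is an equivalence of groupoids, compatible with families. In particular, $\dim\mathfrak n(\mathcal F)=\dim\mathfrak n(\mathcal F')$.

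*Step 2: the residue pairing.* Put
$$\mathcal H=\mathcal Hom(F,E)=F^D\otimes V,\qquad \mathcal H'=\mathcal Hom(F',E')=\mathcal H^D(P+Q).$$
Consider the pairing $\mathcal H\otimes\mathcal H'\to\omega(P+Q)$. Its residue at $x$ is $\langle\phi_x,\psi_x\rangle$ times a nonzero constant independent of $F$. Rescale the basis of $E'|_x$ so that this constant is $1$ on $Q$ and $-1$ on $P$. The sum of the residues is then the perfect pairing
$$\langle\phi_Q,\psi_Q\rangle-\langle\phi_P,\psi_P\rangle\tag{6.2}$$
between $\mathcal H|_{P\cup Q}$ and $\mathcal H'|_{P\cup Q}$.

Let $\Lambda$ and $\Lambda'$ be the images of $H^0(\mathcal H)$ and $H^0(\mathcal H')$ in these two spaces. By Serre duality, (6.2) computes the connecting map
$$\mathcal H|_{P\cup Q}\to H^1(\mathcal H(-P-Q))=H^0(\mathcal H')^\vee .$$
Its kernel is $\Lambda$, so $\Lambda'=\Lambda^\perp$.

*Step 3: stationarity is self-dual.* Write $\Xi_P=\eta+T_P$ and $\Xi_Q=\xi+T_Q$, with $T_P,T_Q$ linear subspaces. Put $T=T_P\oplus T_Q^\perp$, so that $T^\perp=T_P^\perp\oplus T_Q$. Then:

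- $A=A(\mathcal F)$ consists of the sections of $\mathcal H$ with value in $(\eta,0)+T$, and $f(\phi)=\langle\phi_Q,\xi\rangle$.
- $A'=A(\mathcal F')$ consists of the sections of $\mathcal H'$ with value in $(0,\xi)+T^\perp$, and $f'(\psi)=\langle\eta,\psi_P\rangle$.

The space $A'$ is nonempty if and only if $(0,\xi)$ lies in $\Lambda^\perp+T^\perp=(\Lambda\cap T)^\perp$. When $A\ne\emptyset$, this says exactly that $f$ is constant on $A$. So $\mathcal F$ is stationary if and only if both $A$ and $A'$ are nonempty. By symmetry, the same criterion holds for $\mathcal F'$. By Proposition 4.2(a), duality gives a piecewise morphism $B\to B'$ that is bijective on field-valued points.

For $\phi\in A$ and $\psi\in A'$, the vanishing of (6.2) gives
$$f(\mathcal F)=\langle\phi_Q,\psi_Q\rangle=\langle\phi_P,\psi_P\rangle=f'(\mathcal F').$$

*Step 4: the exponents.* Let $\mathcal H_T\subseteq\mathcal H$ be the subsheaf of sections with value in $T$. Its dual $\mathcal H_T^D\subseteq\mathcal H'$ is the subsheaf of sections with value in $T^\perp$. For stationary $\mathcal F$, we therefore have
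$$\dim A-\dim A'=\chi(\mathcal H_T)=\chi(\mathcal H)-(d|\mathbf r|-\dim\Xi_P)-\dim\Xi_Q .$$
Riemann–Roch gives $\chi(\mathcal H)=d(|\mathbf r|+n)+\mathbf r\cdot\deg V$. Since $\ell(\Xi_Q)-\ell(\Xi_P)=\dim\Xi_Q-\dim\Xi_P$, we obtain
$$\mu(\mathcal F)-\mu'(\mathcal F')=dn+\mathbf r\cdot\deg V .$$
Comparing the integrals in (6.1) proves (1.2). ∎

*Proof of Theorem 1.3.* Take $\mathcal C$ to be the whole stack. Exchanging $V$ and $V^\vee$ shows that (1.2) holds for all $n$ once $\mathbb L$ is inverted. Then (1.3) follows from the identity $D(\mathbb L^{-d}t^{-1})=(\mathbb L^dt^2)^{-|\mathbf r|}D(t)$. ∎

*Proof of Corollary 1.4.* A rank $r$ subsheaf $F\subseteq\omega^{\oplus d}$ embeds in $\omega^{\oplus r}$ by some coordinate projection. So $\chi(F)\le r(g-1)$. In case of equality the projection is an isomorphism. Since $\omega$ has only scalar endomorphisms, $F$ is then $\omega\otimes W$ for a point $W$ of $\mathrm{Gr}(r,d)$. Thus $\nu_{-gr}=[\mathrm{Gr}(r,d)]$ and $\nu_n=0$ for $n<-gr$. Now apply (1.2) with $V$ trivial. ∎

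### 6.2. Side remarks

**Remark 6.2** (Germs)**.** Let $R$ be a reduced curve germ with $b$ branches, and $M$ a torsion-free $R$-module of rank $d$. Pinch $b$ projective lines along the conductor of $R$. This gives a curve with a point whose completed local ring is $R$ and whose complement is $b$ affine lines. The module $M$ is the completed stalk of a torsion-free sheaf $E$.

Finite-length quotients split according to their support. By the Hermite normal form, each affine line contributes $1/(\mathbb Lt;\mathbb L)_d$. So, with $Z^R_M$ the punctual series of [HJ1],
$$N_{E,\mathbf d}(t)=t^{-\chi(E)}\,(t;\mathbb L)_d^b\,Z^R_M(t).$$
Hence Theorem 1.1 contains [HJ1, Theorem 1.2]. In the same way, the finite-length cases of Theorems 1.1 and 1.3 give the statements on germs proposed in [HJ2, §1.2] and [HJ1, Remark 7.9].

**Remark 6.3** (Flags)**.** Theorem 1.3 does not extend verbatim to flags on singular curves. Take $E=\mathcal O$ on the cuspidal cubic and $r_1=r_2=1$. Put $x=t_1t_2$ and $y=t_2$.

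The principal and non-principal ideals of the cusp have series $1+\mathbb Lx^2/(1-x)$ and $x/(1-x)$. Their own submodules have series $(1+\mathbb Ly^2)/(1-y)$ and $(1+\mathbb Ly)/(1-y)$, respectively [HJ1, §§9–10]. Therefore
$$N=(1-x+\mathbb Lx^2)(1+\mathbb Ly^2)+x(1+\mathbb Ly).$$
The support of $N$ has extreme monomials $1$ and $x^2y^2$, and contains $xy^2$ but not $x$. So it is not centrally symmetric.

## 7. Non-reduced curves

In this section, we prove Theorem 1.2. Let $\mathsf P:K_0(\mathrm{Var}_k)\to\mathbb Z[u]$ be the virtual Poincaré polynomial, with $\mathsf P(\mathbb L)=u^2$. It is a ring homomorphism with $\deg\mathsf P(Y)\le2\dim Y$. It is computed from Frobenius weights after spreading out, so it is determined by the point counts of a model over finite fields [Ni, Appendix].

### 7.1. The sheaf

Suppose that the local ring of $X$ at a generic point is not a field. Choose a quotient ring $\mathcal Q$ of it of length two, and let $C$ be the corresponding reduced component. Start with the image of $\mathcal O_X$ in the constant sheaf $\mathcal Q$ on $C$. At each singular point of $C$, adjoin lifts to $\mathcal Q$ of generators of the normalization. These lifts are integral, so we obtain a coherent $\mathcal O_X$-algebra $E$.

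The reduction of $\operatorname{Spec}E$ is the normalization $\widetilde C$, and its nilradical is a square-zero line bundle on $\widetilde C$. Hence its completed local rings at closed points are all isomorphic to
$$\mathcal R=k[[x]][y]/(y^2).$$

Take $l=4$ and all $\mathbf r_i=\mathbf d$. Let $H(s)$ be the series whose $n$-th coefficient is $\mathsf P$ of the variety of flags $F_1\supseteq\dots\supseteq F_4$ in $E$ with $F_4$ of colength $n$.

Up to a monomial, $\mathsf P(Z_{E,\mathbf r_\bullet})$ lies in $\mathbb Q(u)[t_1,t_2,t_3][[t_4]]$, and $H$ is its value at $(1,1,1,s)$. This specialization preserves rationality: if $t_i-1$ divides a denominator, it also divides the numerator and can be cancelled. So it suffices to show that $H$ is irrational over $\mathbb Q(u)$.

Let $\Delta\subseteq C$ be a nonempty finite set containing the singular points, and put $U=C\setminus\Delta$. Let $g$ be the genus of $\widetilde C$, and let $h$ be the number of points of $\widetilde C\setminus U$. Splitting quotients by support gives $H=H_UH_\Delta$.

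We study both factors over the complete discretely valued field $\mathbb Q((u^{-1}))$, in which $|u|>1$, after substituting $s=t/u$.

### 7.2. The two factors

**Lemma 7.1.** *The series $H_U(t/u)$ is meromorphic on the disc $|t|<1$, with infinitely many zeros or poles there.*

*Proof.* Over $U$, subsheaves of $E$ are the same as ideals of $E$. The finite-colength ideals of $\mathcal R$ are
$$(x^\lambda+cy,\ x^\mu y),\qquad 0\le\mu\le\lambda,\quad c\in k[[x]]/(x^\mu),$$
and such an ideal has colength $\lambda+\mu$. It contains the ideal with data $(\lambda',\mu',c')$ if and only if $\lambda'\ge\lambda$, $\mu'\ge\mu$ and $c'\equiv x^{\lambda'-\lambda}c\pmod{x^\mu}$.

So flags with given exponents form an affine space of dimension $\mu_4$. The local series is $H_0(\mathbb L,s)$, where
$$H_0(q,s)=\sum q^{\mu_4}s^{\lambda_4+\mu_4}.\tag{7.1}$$
The sum runs over weakly increasing sequences $(\lambda_i)$ and $(\mu_i)$ of length four with $0\le\mu_i\le\lambda_i$. Every monomial $q^is^n$ in (7.1) has $2i\le n$. Hence there are unique integers $\gamma_{i,n}$ with
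$$H_0(q,s)=\prod_{n\ge1}\ \prod_{0\le 2i\le n}(1-q^is^n)^{-\gamma_{i,n}}.$$

The terms with $n=2i$ are those with $\lambda_4=\mu_4=i$. They correspond to plane partitions in a $2\times3\times i$ box. MacMahon's formula gives
$$\prod_{i\ge1}(1-z^i)^{-\gamma_{i,2i}}=\sum_{i\ge0}\frac{(i+1)(i+2)^2(i+3)^2(i+4)}{144}\,z^i=\frac{1+3z+z^2}{(1-z)^7}.$$
The roots of $1+3z+z^2$ are not roots of unity, so infinitely many $\gamma_{i,2i}$ are nonzero.

For a model of $U$ and $E|_U$ over $\mathbb F_q$, the flags are counted by the Euler product
$$\prod_{p\in U}H_0(q^{\deg p},s^{\deg p})=\prod_{i,n}\zeta_U(q^is^n)^{\gamma_{i,n}},$$
where $\zeta_U$ is the Hasse–Weil zeta function. Passing to weights, one coefficient at a time, gives
$$H_U(s)=\prod_{i,n}\zeta(u^{2i}s^n)^{\gamma_{i,n}},\qquad \zeta(z)=\frac{(1-uz)^{2g}(1-z)^{h-1}}{1-u^2z}.$$

Thus $H_U(t/u)$ is a product of integer powers of factors $1-u^{2i-n+j}t^n$ with $j\in\{0,1,2\}$. For each $n$ there are finitely many factors, and the exponent of $u$ is at most $2$. So the product converges meromorphically on $|t|<1$.

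The factors with a zero in this disc have the form $1-ut^n$ or $1-u^2t^{2i}=(1-ut^i)(1+ut^i)$. The latter occurs with exponent $-\gamma_{i,2i}$. A root of $1+ut^i$ has absolute value $|u|^{-1/i}$, so it is a root of no other factor. Hence $H_U(t/u)$ has order $-\gamma_{i,2i}$ there, and this is nonzero for infinitely many $i$. ∎

**Lemma 7.2.** *The series $H_\Delta(t/u)$ converges on $|t|<1$ and has finitely many zeros there.*

*Proof.* We use the conductor, as in [HJ1, Lemma 5.3]. The completion $\widehat E$ of $E$ along $\Delta$ is a product of $h$ copies of $\mathcal R$. The image of $\widehat{\mathcal O}_X$ has finite codimension in it, so it contains an ideal $\mathfrak c$ of $\widehat E$ of finite codimension.

For an $\widehat{\mathcal O}_X$-submodule $L\subseteq\widehat E$ of finite colength, put $\widetilde L=\widehat EL$. Then $\mathfrak c\widetilde L\subseteq L\subseteq\widetilde L$. The ideal $\widetilde L$ has two generators, so $\dim\widetilde L/\mathfrak c\widetilde L\le2\dim\widehat E/\mathfrak c$. Therefore the fibers of $L_\bullet\mapsto\widetilde L_\bullet$ have dimension bounded independently of the colength.

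By (7.1), the flags $\widetilde L_\bullet$ of colength at most $n$ form a variety of dimension at most $n/2$. So the $n$-th coefficient of $H_\Delta$ has degree at most $n+O(1)$ in $u$. It follows that $H_\Delta(t/u)$ is a power of $u$ times a nonzero element of $\mathbb Q[[u^{-1}]][[t]]$. The lemma follows from the Weierstrass preparation theorem. ∎

*Proof of Theorem 1.2.* By Lemmas 7.1 and 7.2, $H(t/u)$ has infinitely many zeros or poles in the open unit disc. Hence it is not rational. ∎
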